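\documentclass[preprint,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}

\title{Exact infection thresholds and the cellular automaton transition in the coupled sine circle map lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the coupled sine circle map lattice indicate that its bursts follow a deterministic cellular automaton (DCA) on one side of an infection line, and a probabilistic cellular automaton (PCA) on the other. We prove that both kinds of behaviour occur, and determine the thresholds for infection at finite coupling. Below an explicit curve, every orbit settles to a DCA. In an explicit spreading region, bursts survive for ever and advance ballistically, and no deterministic nearest-neighbour rule describes them. For couplings $1/5\le\epsilon\le1/4$, where the transition has been measured, we find two thresholds in place of one. They are the saddle-node lines of the two-site and the one-site burst. Between them, every isolated pair infects while single bursts can remain frozen. The upper line is exactly where the probability that a large ring freezes drops to zero. Beyond either line, the longest lifetime of the corresponding burst scales with the exponent $-1/2$.
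\end{abstract}
\maketitle

Pomeau proposed that turbulent bursts invade a laminar background in the manner of directed percolation (DP) \cite{Pomeau}. The proposal presumes that a deterministic system can act like a stochastic process of infection. How far this is true of coupled map lattices has been argued for decades, mainly from simulations \cite{Chate}. The best known proofs of phase transitions in such lattices concern maps constructed for the purpose \cite{Gielis}.

The coupled sine circle map lattice is a useful test case. It shows both spatiotemporal intermittency with DP exponents, and spatial intermittency without them \cite{Janaki}. Jabeen and Gupte \cite{JG1} placed these in a spreading and a non-spreading regime, divided by an infection line. They measured the transition probabilities of an associated cellular automaton, found a change from a DCA to a PCA at this line, and attributed it to an attractor-widening crisis. Later work found unstable dimension variability near the line \cite{JG2}, and Das and Gupte traced the crisis to a tangent bifurcation in high dimensions \cite{Das}. The evidence for this picture is numerical.

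Here we obtain theorems for the same lattice, without any expansion in the coupling. Theorems 1 and 2 establish the spreading and the deterministic regimes. Theorems 3 and 4, the main results, concern the transition itself. They show that the local onset of infection takes place on two distinct lines, identify the orbit which bifurcates on each, and give the critical exponent of its lifetime. They also show that beyond the second line no stationary burst pattern attracts a set of positive measure, on a ring of any size. Our tools are the comparison arguments familiar from propagation failure in bistable lattices \cite{Keener}. The picture of depinning as a saddle-node bifurcation with a square-root law is also known in that setting \cite{Kladko}. The extra difficulty here is the reduction modulo 1, which breaks the comparison principle and can destroy bursts. No simulations are used. Every numerical inequality below follows by evaluating elementary functions at the stated points.

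The local map, at the nonlinearity $K=1$ used in \cite{JG1}, is $f(x)=\Omega+g(x)$, where $g(x)=x-\frac{1}{2\pi}\sin2\pi x$ and $0<\Omega<\frac1{2\pi}$. With $\beta=1-\epsilon$ and $\delta=\epsilon/2$, the variables $x_i^t\in[0,1)$ evolve by
\beq
x_i^{t+1}=F_i(x^t)\pmod 1,\qquad
F_i(x)=\Omega+\beta g(x_i)+\delta[g(x_{i-1})+g(x_{i+1})].
\label{evol}
\eeq
The lattice is $\mathbb Z$, and a ring is regarded as a periodic configuration. Random initial conditions are independent and uniform on $[0,1)$. The synchronised fixed point is $x^\star=\frac1{2\pi}\sin^{-1}(2\pi\Omega)$. On $[0,1]$ we have $f(x)<x$ precisely for $x^\star<x<\frac12-x^\star$.

The function $g$ is increasing, is convex on $[0,\frac12]$, and satisfies $g'\le2$ and $g(1-x)=1-g(x)$. Hence $F$ preserves the sitewise order of configurations and increases with $\Omega$. We say that site $i$ \emph{wraps} at time $t$ if $F_i(x^t)\ge1$. With $d_j=1-g(x_j^t)$, this reads
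\beq
\beta d_i+\delta(d_{i-1}+d_{i+1})\le\Omega .
\label{wrap}
\eeq
A site which wraps lands below $\Omega$. Upper bounds obtained from $F$ therefore always hold for the true dynamics, while lower bounds hold at sites which do not wrap.

To define the automaton, choose thresholds $x^\star<b\le a<\frac12-x^\star$. Site $i$ is laminar ($v_i=0$) if $x_i\le b$ and $x_{i\pm1}\le a$, and is in the burst state ($v_i=1$) otherwise. Following \cite{JG1}, the rule is of the Domany--Kinzel type \cite{DK}, and is described by the conditional frequencies $p_0=P(1|000)$, $p_1=P(1|100)=P(1|001)$, $p_2=P(1|010)$, $p_3=P(1|110)=P(1|011)$, $p_4=P(1|101)$ and $p_5=P(1|111)$. Since $f(a)<a$ and $f(b)<b$, we always have $p_0=0$. We begin with the spreading regime.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $3/5\le\epsilon\le2/3$ and $0.14\le\Omega<\frac1{2\pi}$, with any choice of $a$ and $b$.}

\emph{(i) If site $i$ wraps at time $t$, then one of the sites $i+1,i+2,i+3$ wraps at a time in $[t,t+13]$. The same holds on the left.}

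\emph{(ii) Suppose that only finitely many sites of $\mathbb Z$ initially exceed $b$, and that a wrap occurs (three adjacent values $\ge0.8$ suffice). Then bursts survive for ever, and the position $R_t$ of the rightmost one satisfies $\frac1{13}\le\liminf R_t/t\le\limsup R_t/t<1$. The neighbourhood $100$ gives each of the outcomes $0$ and $1$ infinitely often.}

\emph{(iii) For random initial conditions on $\mathbb Z$, almost surely every site is in the burst state at arbitrarily late times.}
\medskip

\noindent\emph{Proof.} Whenever site $0$ wraps, Eq.~(\ref{wrap}) gives $\beta d_0+\delta d_1\le\Omega$. Since $\beta\ge\delta$, it follows that $\beta d_1+\delta d_0\le\beta\Omega/\delta$. Also $\Omega+1-\delta-\beta\Omega/\delta\ge1.48-\delta-0.16/\delta>0.646$. At such a time, therefore,
\beq
F_1\ge0.646+\delta g(x_2),\qquad F_2\ge\delta+\beta g(x_2)+\delta g(x_3).
\label{kick}
\eeq
Thus a site can be lost by wrapping only if it leaves large values beside it.

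\begin{table}[!t]
\begin{tabular}{c|cccc||c|cccc}
\hline
&$x_0$&$x_1$&$x_2$&$x_3$&&$x_0$&$x_1$&$x_2$&$x_3$\\
\hline
$A_1$~&0&~0.646~&~0.300~&~0.140~&~$B_1$~&~0~&~0.73~&~0.43~&~0.24~\\
$A_2$~&~0.371~&0.446&0.436&0.191&$B_2$&0&0.55&0.57&0.28\\
$A_3$~&0.356&0.480&0.409&0.269&$B_3$&0&0.55&0.59&0.38\\
$A_4$~&0.370&0.477&0.437&0.281&$B_4$&0&0.56&0.65&0.45\\
$A_5$~&0.375&0.500&0.458&0.302&$B_5$&0&0.60&0.73&0.53\\
$A_6$~&0.390&0.530&0.490&0.320&$B_6$&0&0.66&0.85&0.62\\
$A_7$~&0.420&0.580&0.540&0.350&$B_7$&0&0.73&0.97&0.70\\
\hline
\end{tabular}
\caption{Lower bounds used after a wrap at site $0$. All other sites are set to zero.\label{rows}}
\end{table}

The configurations of Table \ref{rows} satisfy
\[
F(A_k)\ge A_{k+1},\quad F(B_k)\ge B_{k+1}\quad(k\le6),\qquad F(A_7)\ge B_3,\qquad F_2(B_7)>1 .
\]
As $F$ is affine in $\epsilon$ and increasing in $\Omega$, it is enough to substitute $\Omega=0.14$ with $\epsilon=3/5$ and with $\epsilon=2/3$.

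Suppose that site $0$ wraps at time $0$, and that sites $1,2,3$ do not wrap at times $0,\dots,13$. Then $x^1\ge A_1$ by (\ref{kick}). Site $0$ cannot wrap at time $1$, because $x_0^1<\Omega$ violates (\ref{wrap}). If it does not wrap at times $2,\dots,6$ either, then $x^7\ge A_7$, $x^8\ge B_3$ and $x^{12}\ge B_7$. The bounds $B_k$ are unaffected by wraps of site $0$. If instead its next wrap is at a time $2\le k\le6$, then $x^k\ge A_k$, so that $x^k_2\ge0.40$ and $x^k_3\ge0.19$. Equations (\ref{kick}) and (\ref{evol}) then give $x^{k+1}\ge B_1$, and so $x^{k+7}\ge B_7$. In both cases site $2$ wraps by time $13$. This contradiction proves (i).

By (i), any wrap starts an infinite chain of wraps $(i_k,t_k)$ with $1\le i_{k+1}-i_k\le3$ and $0\le t_{k+1}-t_k\le13$. By (\ref{wrap}), a wrapping site and its two neighbours have $g\ge1-\Omega/\delta>0.46$, so all three exceed $b$. In (ii), let $r_t$ be the rightmost site above $b$, so that $R_t\in\{r_t,r_t+1\}$. Since $f(b)<b$, we have $r_{t+1}\le r_t+1$, which forces $t_k\to\infty$. For $t_k\le t<t_{k+1}$ we obtain $r_t\ge i_{k+1}-13\ge i_0+(t-t_0)/13-13$.

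For the upper bound, the sites beyond $r_t+s$ are at most $b$ at time $t+s$. Hence $z_s=x^{t+s}_{r_t+s}$ obeys $z_{s+1}\le\Omega+\delta g(z_s)+(1-\delta)g(b)$. The right side is an increasing contraction whose fixed point is below $b$. So there is an $s_0$, independent of $t$, with $r_{t+s_0}\le r_t+s_0-1$. If $100$ eventually always gave $0$, then $R_t$ would be bounded above. If it eventually always gave $1$, then $R_t/t\to1$. This proves (ii).

For (iii), fix a site $i$ and a time $\tau$. Almost surely, somewhere to the left of $i-1$, there are three adjacent initial values $\ge0.8$ followed by $2\tau+3$ values $\le b$. The middle three of the latter cannot wrap up to time $\tau$. The chain which starts from the triple must land on one of them, and then on one of $i-1,i,i+1$. At that time, which is later than $\tau$, we have $x_i>b$. \hfill$\Box$

\medskip
We turn to the non-spreading regime. For $0<\epsilon<\frac12$, let $h(x)=x-\beta g(x)$, and define $c\in(\frac14,\frac12)$ by $\beta g'(c)=1$. The function $h$ increases on $[0,c]$ and decreases on $[c,1-c]$. Put $H=h(c)$ and
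\beq
\bar\Omega=H-\delta=\frac1{2\pi}\left[\sqrt{1-2\epsilon}-\epsilon\cos^{-1}\frac{\epsilon}{1-\epsilon}\right].
\label{bar}
\eeq
From now on $a=c$, and $b$ is the unique root in $(0,c)$ of $h(b)+\delta g(b)=\bar\Omega+\epsilon g(c)$. Define
\beq
\Omega_w=\bar\Omega-\delta g(b)=h(b)-\epsilon g(c).
\label{wall}
\eeq

\noindent\textbf{Theorem 2.} \emph{If $0<\Omega\le\Omega_w$, a laminar site stays laminar for ever, whatever the rest of the lattice does. Thus $p_0=p_1=p_4=0$ for every orbit. On a ring the pattern $v^t$ is eventually constant and contains no $010$, so that $p_3=p_5=1$ after the transient.}
\medskip

\noindent\emph{Proof.} By (\ref{wall}),
\[
\Omega+\beta g(b)+\epsilon g(c)\le b,\qquad \Omega+\beta g(c)+\delta[1+g(b)]\le c .
\]
These inequalities imply $f(b)<b$ and $f(c)<c$, so the thresholds are admissible. They also show that the conditions $x_i\le b$, $x_{i\pm1}\le c$ are preserved. Each $v_i$ therefore changes at most once. If $010$ persisted around $i$, we would always have $x_{i\pm1}\le b<x_i\le c$, and so $x_i^{t+1}\le f(x_i^t)$. This is impossible, since $x-f(x)$ has a positive minimum on $[b,c]$. \hfill$\Box$

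\medskip
This is the DCA measured in \cite{JG1}, including the observation that $010$ does not occur. We now find the dynamical origin of its breakdown. For Theorems 3 and 4 we take
\beq
1/5\le\epsilon\le1/4,\qquad \Omega_w\le\Omega\le0.084 .
\label{range}
\eeq
Call a site \emph{low} if $x_i\le c$ and \emph{high} if $x_i\ge1-c$. A low site is \emph{infected} when it rises above $c$, which puts both its neighbours in the burst state. For $n=1,2$, an \emph{$n$-burst} is a configuration on $\mathbb Z$ with $n$ adjacent high sites (the core) and all other sites low. The two sites next to the core are its shoulders, and the remaining sites form its tails. Its lifetime is the first time at which it is no longer an $n$-burst with the same core. Let $T_n$ be the supremum of the lifetimes of all $n$-bursts. Constants denoted by $C$ depend only on $\epsilon$.

\medskip
\noindent\textbf{Theorem 3.} \emph{There are thresholds $\Omega_n(\epsilon)$, given by Eq.~(\ref{crit}) below, with
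\[
\bar\Omega-0.002<\Omega_w<\Omega_2<\bar\Omega,\qquad \Omega_2<\Omega_1<0.084 .
\]
In the range (\ref{range}), a stationary $n$-burst exists if and only if $\Omega\le\Omega_n$. It is lost at $\Omega_n$ in a nondegenerate saddle-node bifurcation. For $\Omega>\Omega_n$ every $n$-burst infects a shoulder, and}
\beq
C^{-1}(\Omega-\Omega_n)^{-1/2}\le T_n\le C(\Omega-\Omega_n)^{-1/2}.
\label{life}
\eeq

\noindent\emph{Proof.} We first collect some bounds. Both $c$ and $H$ increase with $\epsilon$, and $dH/d\epsilon=g(c)<\frac12$. The values at $\epsilon=1/5$ and $1/4$ then give
\[
0.29<c<0.305,\quad g(c)<0.1541,\quad H>0.1813,\quad 0.0635<\bar\Omega<0.0814,\quad \epsilon-H<0.0615 .
\]
Since $h(0.13)+\delta g(0.13)>0.1202>\bar\Omega+\epsilon g(c)$, we have $b<0.13$. Hence $\Omega_w>\bar\Omega-0.002>0.0615$, and
\beq
\Omega_w+\delta[1-g(c)]>0.16>h(0.19).
\label{left}
\eeq

A high site stays high unless it wraps, because $\Omega+\beta g(1-c)\ge1-c$ is equivalent to $\Omega\ge\epsilon-H$. A site which is low, or has a low neighbour, cannot wrap, because $\delta[1-g(c)]>0.084$. The tails stay low because $f(c)<c$. So an $n$-burst evolves under $F$, and can end only by the infection of a shoulder.

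Next we reduce the stationary problem to one equation. Consider symmetric profiles, and label the core by $0$, a shoulder by $1$ and its tail by $2,3,\dots$. For $0.19\le u\le c$ and $0.0615\le\Omega\le0.084$, we construct a profile $X(u,\Omega)$ with $X_1=u$ which is stationary at all sites except the shoulders.

With the shoulder held at $u$, $F$ maps tails with values in $[0,0.12]$ to such tails, since $0.084+g(0.12)+\delta g(c)<0.115$. It is a contraction there in the supremum norm, since $g'(0.12)<0.3$. Its fixed point $(X_j)_{j\ge2}$ is smooth in $(u,\Omega)$ in this norm, and $X_j\to x^\star$ as $j\to\infty$. Iteration from the constant $x^\star$ shows that $X_j\ge x^\star$, that $X_j$ is increasing and convex in $u$, and that $\partial_\Omega X_j\ge1$.

Write $X_0=1-y$ and $\gamma=\epsilon/n$. The equation for the core is
\beq
h_n(y)\equiv y-(1-\gamma)g(y)=\gamma[1-g(u)]-\Omega ,
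\label{core}
\eeq
and its right side is positive. For $n=1$ we have $h_1=h$, and the right side is less than $h(0.24)$. The unique root in $[0,c]$ therefore has $0<y<0.24$, and $h_1'(y)\ge1-0.938\beta\ge1.18\epsilon$. For $n=2$ the right side is less than $0.059<\Omega$. Since $h_2$ increases on $[0,x^\star]$ and $h_2(y)\ge\frac1{2\pi}\sin2\pi y\ge\Omega$ on $[x^\star,c]$, the unique root in $[0,c]$ has $0<y<x^\star$, and $h_2'(y)>0.7$. In both cases $X_0$ increases with $u$ and $\Omega$.

The map $F$ changes $X(u,\Omega)$ only at the shoulders, which it raises by
\beq
D_n(u,\Omega)=\Omega+\delta[1-g(y)]+\delta g(X_2)-h(u).
\label{D}
\eeq
Clearly $\partial_\Omega D_n\ge1$. The key property of $D_n$ is uniform convexity in $u$. Differentiating (\ref{core}) twice and using $g'(u)\le1/\beta$, we find
\[
\partial_u^2g(y)=\frac{g''(y)(\partial_uy)^2-\gamma g'(y)g''(u)}{h_n'(y)}
\le\frac{2\pi\gamma^2}{\beta^2h_n'(y)^3}.
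\]
Thus $\delta\,\partial_u^2g(y)<0.55\cdot2\pi$ for both values of $n$. The term $g(X_2)$ is convex, and $-h''(u)=2\pi\beta\sin2\pi u>0.69\cdot2\pi$. Therefore $\partial_u^2D_n>\frac12$. We define $\Omega_n$ by
\beq
\min_{0.19\le u\le c}D_n(u,\Omega_n)=0 .
\label{crit}
\eeq

The following signs show that this equation has a unique root, and locate it. At $u=c$ and $\Omega=\Omega_w$, tails bounded by $b$ remain so, which gives $X_2\le b$ and $D_n(c,\Omega_w)<0$. For $n=2$ we have $y<x^\star\le X_2$, so $D_2>\Omega-\bar\Omega$. The root for $n=2$ also satisfies $h(y)=\delta[1-g(u)+g(y)]-\Omega<\epsilon[1-g(u)]-\Omega$. It is thus smaller than the root for $n=1$, and $D_2>D_1$.

Finally, take $n=1$ and $\Omega=0.084$. Then $h(y)\le0.958\epsilon-0.084$ and $D_1\ge0.084-\bar\Omega-\delta g(y)$. If $\epsilon\le0.22$, then $y<0.15$ and $\delta g(y)<0.0024$. If $\epsilon\ge0.22$, then $y<0.19$, $\delta g(y)<0.0053$ and $\bar\Omega<0.0742$. In either case $D_1>0$. This proves the stated ordering of the thresholds.

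By (\ref{left}), $D_n(0.19,\Omega)>0$ for $\Omega\ge\Omega_w$. Also $\partial_uD_n(c,\Omega)>0$, because $h'(c)=0$. The minimum in (\ref{crit}) is therefore attained at a unique interior point $u_n$. There $D_n=\partial_uD_n=0$, while $\partial_u^2D_n$ and $\partial_\Omega D_n$ are positive. This is a nondegenerate saddle-node, and we denote its profile by $\hat X=X(u_n,\Omega_n)$. For $\Omega_w\le\Omega\le\Omega_n$, the function $D_n$ has a zero, which gives a stationary $n$-burst.

It remains to prove (\ref{life}), which also excludes stationary $n$-bursts above $\Omega_n$. Let $m$ be the smallest $n$-burst, equal to $1-c$ on the core and to $0$ elsewhere. Since $F(m)\ge m$, the sequence $m^t=F^t(m)$ increases. At $\Omega=\Omega_n$ it is bounded by $\hat X$, and converges to a symmetric stationary $n$-burst. The shoulder of this limit exceeds $0.19$ by (\ref{left}), so the limit is $\hat X$. The convergence is uniform, since the tail dynamics is a contraction.

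Now let $\mu=\Omega-\Omega_n>0$. Put $\omega(u)=\Omega_n-\kappa(u-u_n)^2$ and $Y(u)=X(u,\omega(u))$. Because $D_n(u,\Omega_n)\ge(u-u_n)^2/4$, we can fix $\kappa>0$ so small that $\omega(u)\ge0.0615$ and $D_n(u,\omega(u))\ge0$ on $[0.19,c]$. As $\Omega$ enters $F$ additively, at every site
\beq
F(Y(u))\ge Y(u)+\mu+\kappa(u-u_n)^2 .
\label{slide}
\eeq
The profile $Y(0.19)$ lies below $\hat X$ by a uniform positive amount. Hence $m^{t}\ge Y(0.19)$ after some fixed time at $\Omega=\Omega_n$, and by monotonicity after the same time for all $\mu>0$.

Let $\Lambda$ be a Lipschitz constant of $Y$ in the supremum norm. By (\ref{slide}), $F(Y(u))\ge Y(u')$, where $u'=\min\{c,\,u+[\mu+\kappa(u-u_n)^2]/\Lambda\}$. This iteration crosses the interval $|u-u_n|\le\sqrt\mu$ in at most $1+2\Lambda/\sqrt\mu$ steps. On either side, it crosses $2^j\sqrt\mu\le|u-u_n|\le2^{j+1}\sqrt\mu$ in at most $1+\Lambda/(2^j\kappa\sqrt\mu)$ steps, and there are $O(\log\mu^{-1})$ such intervals. So within $C\mu^{-1/2}$ steps we have $m^t\ge Y(c)$, and one step later the shoulders of $m^t$ exceed $c$. Every $n$-burst lies above $m^t$ while it lasts. This proves the upper bound.

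For the lower bound, start from the $n$-burst $X(u_n,\Omega)$. Since $D_n>0$ and $X$ increases with $u$, we have $F(X(u,\Omega))\le X(u+D_n(u,\Omega),\Omega)$ as long as $u+D_n\le c$. Moreover $D_n\le C[\mu+(u-u_n)^2]$. The shoulders therefore need at least $1/(2C\sqrt\mu)$ steps to rise by $\sqrt\mu$. This gives the bound for small $\mu$, and for other $\mu$ it follows from $T_n\ge1$. \hfill$\Box$

\medskip
Theorem 3 concerns isolated bursts, and one might expect a more complicated pattern to stay frozen beyond $\Omega_1$. The next result rules this out. We say that an orbit \emph{freezes} if it converges to a stationary state other than the synchronised state $x^\star$.

\medskip
\noindent\textbf{Theorem 4.} \emph{Consider a ring of $N$ sites with random initial conditions, in the range (\ref{range}).}

\emph{(i) If $\Omega<\Omega_1$, there is a length $L$, independent of $N$, with the following property. For any non-empty set of sites whose successive spacings are at least $L$, the orbit has a positive probability of freezing with these sites high and all others low.}

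\emph{(ii) If $\Omega>\Omega_1$, the probability of freezing is zero for every $N$. Almost every orbit either converges to $x^\star$ or has infinitely many infections. Moreover, any configuration with a high site leads to a wrap within $C(\Omega-\Omega_1)^{-1/2}$ steps.}
\medskip

\noindent\emph{Proof.} We first show that an orbit without wraps converges. Write $F(x)=\Omega+Mw$ with $w_i=g(x_i)$. The matrix $M$ is symmetric, with eigenvalues in $[\frac12,1]$. We use the Lyapunov function of Marcus and Westervelt \cite{Marcus},
\[
E(x)=\sum_i\left[\int_0^{x_i}sg'(s)\,ds-\Omega w_i\right]-\tfrac12\,w\cdot Mw .
\]
The integral is a convex function of $w_i$ with derivative $x_i$. With $\Delta_t=|w^{t+1}-w^t|$ in the Euclidean norm, this gives $E(x^t)-E(x^{t+1})\ge\Delta_t^2/4$ and $|\nabla E(x^t)|\le2\Delta_{t-1}$.

The rest is a standard argument \cite{Absil}. Let $e_t=E(x^t)-\lim_sE(x^s)$. Since $E$ is analytic, the {\L}ojasiewicz inequality near the compact limit set gives $e_t^\theta\le\mathrm{const}\cdot|\nabla E(x^t)|$ for large $t$, with $0<\theta<1$. Unless the orbit is already stationary, it follows that
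\[
2\Delta_t-\Delta_{t-1}\le\Delta_t^2/\Delta_{t-1}\le\mathrm{const}\cdot(e_t^{1-\theta}-e_{t+1}^{1-\theta}).
\]
Summing gives $\sum\Delta_t<\infty$, so the orbit converges to a fixed point of $F$.

For (i), take $\hat X$ with $n=1$, and let $Z_i=\hat X_j$, where $j$ is the distance from $i$ to the nearest chosen site. At $\Omega_1$ this profile is stationary, except midway between chosen sites. The error there tends to zero as $L\to\infty$, since $\hat X_j\to x^\star$. Hence $F(Z)\le Z$ when $\Omega<\Omega_1$ and $L$ is large. The configurations $x\le Z$ which are high on the chosen sites then form an invariant set of positive volume, in which no wrap occurs. All their orbits freeze.

For (ii), let $z\in[0,1]^N$ be a fixed point of $F$ with no value in $(c,1-c)$. We have $\max z\le f(\max z)$ and $\min z\ge f(\min z)$. If all sites are low, these inequalities force $z\equiv x^\star$. The second one shows that at least one site is low. In the remaining case a high site adjoins a low one. Then $z$ lies above a translate of $m^t$, with $n=1$, for all $t$. This is impossible, because both shoulders of $m^t$ eventually exceed $c$.

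Every fixed point other than $x^\star$ thus has a value $z_i\in(c,1-c)$. Its Jacobian is a non-negative matrix with a diagonal entry $\beta g'(z_i)>1$, and so has an eigenvalue larger than $1$. We now use the following form of the centre-stable manifold theorem (Theorem 4 of \cite{Musat}). If preimages of null sets under a $C^1$ map of $\mathbb R^N$ are null, then the points whose orbits converge to a fixed point with an eigenvalue of modulus larger than $1$ form a null set. The hypothesis holds for $F$, because $\det DF=\det M\prod_ig'(x_i)$ is non-zero almost everywhere. Preimages of null sets under (\ref{evol}) are null for the same reason.

Hence almost every orbit with finitely many wraps converges to $x^\star$. If there are infinitely many wraps, some site wraps infinitely often. It is low after each wrap and must be infected before the next, so the orbit does not converge.

For the last claim, suppose that site $0$ is high and that no wrap occurs. After $C\mu^{-1/2}$ steps the orbit stays above $Y(c)$. As $h\le H$ on $[c,1-c]$, Eq.~(\ref{slide}) shows that the sites $\pm1$ then gain at least $\kappa(c-u_1)^2$ per step until they are high. After that, site $0$ gains at least $\Omega-\epsilon g(c)>0.02$ per step. It must therefore wrap within a bounded further time. \hfill$\Box$

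\medskip
These results can be compared with the probabilities measured in \cite{JG1} at $\Omega=0.07$. Three successive entries of that table fall into three different regimes. At $\epsilon=0.228$ we have $\bar\Omega>0.07126$ and $b<0.111$. Thus $\Omega_w>0.0702$, and every orbit gives the DCA. At $\epsilon=0.232$ we have $\Omega_2<\bar\Omega<0.0699$, so every $2$-burst infects. However, the symmetric $1$-burst $Z=(0.87,0.29,0.1,0.1,\dots)$, listed from the core outwards, has $F(Z)\le Z$, so that $\Omega\le\Omega_1$.

At $\epsilon=0.248$, a zero of $D_1$ would have $y<0.24$. Equations (\ref{D}) and (\ref{core}) would then give in turn $u>0.25$, $y<0.19$ and $h(u)>0.1887>H$, which is impossible. Hence $\Omega>\Omega_1$. The measured $p_1$ is zero at the first two couplings and $0.05$ at the third, so the observed change of automaton brackets the line $\Omega_1$.

The onset seen in a simulation need not coincide with $\Omega_1$, however. At $\Omega=0.065$ it was placed at $\epsilon=0.254$ in \cite{JG1} and at $0.252$ in \cite{JG2}, just outside (\ref{range}). At both points, $F$ does not raise the profile $(0.83,0.3,0.1,0.1,\dots)$ and does not lower the profile $(0.695,0,0,\dots)$. A stationary one-site burst therefore still exists there. This suggests that activity on a large lattice can be sustained while single bursts are still inert, as in the pair contact process \cite{Jensen}. We have not proved this.

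To summarise, the coupled sine circle map lattice has a regime in which every orbit reduces to a DCA, and a regime in which bursts spread for ever and obey no deterministic nearest-neighbour rule. For $1/5\le\epsilon\le1/4$, infection sets in through two saddle-node bifurcations. The first lies within $0.002$ of the closed form (\ref{bar}) and makes pairs infective. The second makes single bursts infective and removes the last frozen attractor, for every lattice size. Both have the lifetime exponent $-1/2$. Several questions remain open. We have proved indefinite survival only in the region of Theorem 1, and just above $\Omega_1$ our results allow an orbit to synchronise. The spatially intermittent points of \cite{JG1} lie outside the region of Theorem 2, and we have not derived the DP exponents. The band between $\Omega_2$ and $\Omega_1$ contains infective pairs together with exponentially many frozen patterns, which makes it a natural place to look for a transition with infinitely many absorbing states.

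\begin{thebibliography}{99}
\bibitem{Pomeau} Y. Pomeau, Physica D \textbf{23}, 3 (1986).
\bibitem{Chate} H. Chat\'e and P. Manneville, Physica D \textbf{32}, 409 (1988); P. Grassberger and T. Schreiber, Physica D \textbf{50}, 177 (1991).
\bibitem{Gielis} G. Gielis and R. S. MacKay, Nonlinearity \textbf{13}, 867 (2000); J.-B. Bardet and G. Keller, Nonlinearity \textbf{19}, 2193 (2006).
\bibitem{Janaki} T. M. Janaki, S. Sinha and N. Gupte, Phys. Rev. E \textbf{67}, 056218 (2003); Z. Jabeen and N. Gupte, Phys. Rev. E \textbf{72}, 016202 (2005); \textbf{74}, 016210 (2006).
\bibitem{JG1} Z. Jabeen and N. Gupte, \emph{A cellular automaton identification of the universality classes of spatiotemporal intermittency}, arXiv:0707.0755.
\bibitem{JG2} Z. Jabeen and N. Gupte, \emph{The dynamical origin of the universality classes of spatiotemporal intermittency}, arXiv:0810.2376.
\bibitem{Das} A. Das and N. Gupte, Phys. Rev. E \textbf{87}, 042906 (2013).
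\bibitem{Keener} J. P. Keener, SIAM J. Appl. Math. \textbf{47}, 556 (1987). For bistable maps, see R. Carretero-Gonz\'alez, \emph{Front propagation and mode-locking in coupled map lattices}, Ph.D. thesis, Queen Mary and Westfield College (1997).
\bibitem{Kladko} K. Kladko, I. Mitkov and A. R. Bishop, Phys. Rev. Lett. \textbf{84}, 4505 (2000); A. Carpio and L. L. Bonilla, Phys. Rev. Lett. \textbf{86}, 6034 (2001).
\bibitem{DK} E. Domany and W. Kinzel, Phys. Rev. Lett. \textbf{53}, 311 (1984).
\bibitem{Marcus} C. M. Marcus and R. M. Westervelt, Phys. Rev. A \textbf{40}, 501 (1989).
\bibitem{Absil} P.-A. Absil, R. Mahony and B. Andrews, SIAM J. Optim. \textbf{16}, 531 (2005); H. Attouch, J. Bolte and B. F. Svaiter, Math. Program. \textbf{137}, 91 (2013).
\bibitem{Musat} A.-A. Mu\c{s}at and N. Boumal, \emph{Gradient descent avoids strict saddles with a simple line-search method too}, arXiv:2507.13804. See also P. Cheridito, A. Jentzen and F. Rossmannek, arXiv:2208.02083.
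\bibitem{Jensen} I. Jensen, Phys. Rev. Lett. \textbf{70}, 1465 (1993).
\end{thebibliography}

\end{document}
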